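\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{remark}[dfn]{Remark}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{fact}[dfn]{Fact}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\tn}{\tilde{\mathrm{n}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle_{\eps}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:}}
\newcommand{\epf}{\hfill$\square$\medskip}

\title{L\'evy's downcrossing theorem for general self-similar processes with stationary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

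\begin{document}
\maketitle

\begin{abstract}
We determine the behaviour, at every fixed level, of the normalized numbers of interval crossings by a self-similar process with stationary increments. We assume only that the process has a local time and an integrable truncated variation. The normalized number is asymptotic to the local time multiplied by a random factor, which depends on the crossed interval but not on time. Logarithmic averaging over the widths of the intervals recovers the local time almost surely.

For an ergodic process the factor is constant, so that L\'evy's theorem holds in its classical form, if the process is stable, or lives in finitely many Wiener chaoses, or if its increment over an interval is not determined by the increments outside it.

In general the factor is not constant. For every index in $(0,1)$ we construct an ergodic process with continuous paths and jointly continuous local time for which the classical theorem fails at every level and for every deterministic normalization.
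\end{abstract}

\section{Introduction}
In this article, we ask when the local time of a self-similar process with stationary increments at a given level can be read from the numbers of crossings of small intervals around that level. The answer we give needs no Markov, martingale or Gaussian structure, and no form of local nondeterminism.

For a standard Brownian motion this construction is L\'evy's downcrossing theorem \cite{Levy}, and Chacon et al.\ \cite{Chacon} showed that it works at all levels simultaneously. There are versions for semimartingales \cite{EK} and for Markov processes \cite{FT}. Outside these classes, Das, {\L}ochowski, Matsuda and Perkowski \cite{DLMP} proved almost sure convergence, uniform in the level, for fractional Brownian motions (fBms) with Hurst index $H<1/2$. Their proof relies on the Gaussian moving average representation.

The general case was taken up by Bednorz, Das and {\L}ochowski \cite{BDL}. They consider a process with index $\beta$ which has a local time $L$ and an integrable truncated variation, and which satisfies an ergodicity condition. If $\n^{y,c}$ is the number of crossings of $[y-c/2,y+c/2]$, they prove that the measures $c^{1/\beta-1}\n^{y,c}\dd y$ converge weakly, in probability, to $C L^y\dd y$. This says nothing about any single level. They also show by an example that, for deterministic paths, the weak convergence of measures cannot be improved even to weak convergence in $L^1(\dd y)$.

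We prove that under the same assumptions, and even without ergodicity, at every level $y$
\[
c^{1/\beta-1}\n^{y,c}(X,[0,t])=K(y,c)\,L^y_t+o_{\P}(1).
\]
The random variable $K(y,c)$ does not depend on $t$, and its law does not depend on $y$ or $c$. It has a familiar counterpart: for a diffusion, the number of crossings of an interval has to be normalized by the increment of the scale function over that interval. It turns out that a self-similar process with stationary increments may carry a hidden random scale function, and then L\'evy's theorem is false. We show that the randomness of $K$ is the only obstruction, that averaging over $\log c$ always removes it, and that it is absent for large classes of processes.

Several of the ideas have a history. Shifting a process with stationary increments by a Lebesgue distributed starting point is the basis of the Palm approach to its local times, see U.~Z\"ahle \cite{Zahle} and M\"onch \cite{Monch}. We apply Hopf's ratio ergodic theorem to this shifted process. Logarithmic averages over scales were used by Bedford and Fisher \cite{BF} for densities of fractal sets, and by Aaronson, Denker and Fisher \cite{ADF} in infinite ergodic theory. Our deformation of a process into an independent copy is inspired by Popa's malleability \cite{Popa}. The counterexample is modelled on the diffusion in a random environment of Kawazu and Kesten \cite{KK}, and uses a Poisson construction of the kind studied by Vervaat \cite{Vervaat}.

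\textbf{Preview}. The results are stated in Section \ref{sec:main}. Section \ref{sec:aux} contains notation, a lemma which transfers statements from one level to all others (Lemma \ref{lem:transfer}), and the construction of $K$. The limit theorems are proved in Section \ref{sec:proofs}. In Section \ref{sec:ex} we apply them to fBms, Hermite processes and stable processes, and we construct the counterexample.

\section{Main results}\label{sec:main}
We first fix the setting. Throughout, $\beta\in(0,1)$ and $p=1/\beta$. A real process $X$ is called \emph{$\beta$-sssi} if it has c\`adl\`ag trajectories and stationary increments, and is self-similar with index $\beta$. Such a process extends, uniquely in law, to a $\beta$-sssi process indexed by $\R$. We call it \emph{ergodic} if the flow of shifts $X\mapsto X_{t+\cdot}-X_t$ is ergodic.

\begin{dfn}
Let $x$ be a c\`adl\`ag path, $I$ a compact interval, $y\in\R$ and $c>0$. The number of downcrossings $\mathrm{d}^{y,c}(x,I)$ is the largest $n$ for which there are $u_1<v_1<\dots<u_n<v_n$ in $I$ with $x_{u_i}\ge y+c/2$ and $x_{v_i}<y-c/2$. The number of crossings and the truncated variation are
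\begin{align*}
\n^{y,c}(x,I)&=\mathrm{d}^{y,c}(x,I)+\mathrm{d}^{-y,c}(-x,I),\\
\TV^c(x,I)&=\sup_{t_0<\dots<t_n\text{ in }I}\ \sum_{i=1}^n\left(|x_{t_i}-x_{t_{i-1}}|-c\right)_+ .
\end{align*}
\end{dfn}

Our two standing assumptions are taken from \cite{BDL}.
\begin{itemize}
\item[(LT)] $X$ has a local time: the image of the Lebesgue measure on $[0,1]$ under $t\mapsto X_t$ is a.s.\ absolutely continuous.
\item[(M)] The variable $V:=\TV^1(X,[0,1])$ is integrable.
\end{itemize}
We will see (Lemma \ref{lem:lt}) that under (LT), for \emph{each} fixed $y$, almost surely the limit
\[
L^y_t=\lim_{\eps\to0+}\frac1{2\eps}\int_0^t\one_{\{|X_s-y|\le\eps\}}\dd s
\]
exists for all $t\ge0$ and is continuous in $t$. Under (M) we put
\[
C=\lim_{T\to\infty}T^{-1}\,\E\,\TV^1(X,[0,T]).
\]
Sometimes we will also use the following condition.
\begin{itemize}
\item[(E)] $c^{p-1}\TV^c(X,[0,1])\to C$ in probability as $c\to0+$.
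\end{itemize}
By \cite[Theorem 2.5 and Remark 2.6]{BDL}, (E) holds if (M) holds and the sequence $(\TV^1(X,[ij,(i+1)j]))_{i\ge0}$ is ergodic for each $j\in\N$. The latter is true for every ergodic $X$. Indeed, the eigenvalues of the shift flow form a countable set, which by self-similarity is invariant under dilations. So this set is $\{0\}$, and each nonzero shift is ergodic.

\begin{dfn}\label{def:K}
Let $k(x)=1/(\pi(1+x^2))$ and
\[
O^{y,c}(x,I)=\int_I\frac1c\,k\Big(\frac{x_t-y}{c}\Big)\dd t .
\]
The \emph{crossing rate} of the interval $[y-c/2,y+c/2]$ is
\[
K(y,c)=K(X;y,c)=\limsup_{T\to\infty}\frac{c^{p-1}\,\n^{y,c}(X,[0,T])}{O^{y,c}(X,[0,T])}
\]
if the denominator tends to infinity, and $K(y,c)=0$ otherwise.
\end{dfn}

\begin{theorem}\label{thm:main}
Let $X$ be $\beta$-sssi and satisfy (LT) and (M). The law of $K(y,c)$ does not depend on $(y,c)$, is carried by $(0,\infty)$, and has mean $C$. For every $y\in\R$ and $T>0$, as $c\to0+$,
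\begin{equation}\label{eq:main}
\sup_{0\le t\le T}\left|c^{p-1}\n^{y,c}(X,[0,t])-K(y,c)L^y_t\right|\to0\quad\text{in probability.}
\end{equation}
Moreover, for every $t>0$,
\begin{equation}\label{eq:L1}
\E\int_\R\left|c^{p-1}\n^{y,c}(X,[0,t])-K(y,c)L^y_t\right|\dd y\to0 .
\end{equation}
\end{theorem}

The second result is a construction of the local time from a single trajectory. For a function $h\ge0$ of the variable $c$ write
\[
\av{h}=\frac1{\log(1/\eps)}\int_\eps^1h(c)\,\frac{\mathrm{d}c}{c}.
\]

\begin{theorem}\label{thm:log}
Under the assumptions of Theorem \ref{thm:main} there is a random variable $\bar C>0$ with mean $C$, equal to $C$ if (E) holds, with the following property. For every $y\in\R$, almost surely, for all $t\ge0$,
\begin{equation}\label{eq:trunc}
\lim_{R\to\infty}\ \lim_{\eps\to0+}\av{R\wedge c^{p-1}\n^{y,c}(X,[0,t])}=\bar C\,L^y_t .
\end{equation}
If $\E\,V\log^+V<\infty$, the truncation is not needed: for every $y\in\R$, almost surely, uniformly for $t$ in compact sets,
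\begin{equation}\label{eq:log}
\frac1{\log(1/\eps)}\int_\eps^1c^{p-2}\,\n^{y,c}(X,[0,t])\dd c\to\bar C\,L^y_t\quad\text{as }\eps\to0+ .
\end{equation}
\end{theorem}

Without averaging there is a dichotomy.

\begin{cor}\label{cor:dich}
Under the assumptions of Theorem \ref{thm:main} exactly one of the following holds.
\begin{enumerate}
\item $K(0,1)=C$ a.s., and at every level $y$, in probability and uniformly for $t$ in compact sets,
\begin{equation}\label{eq:levy}
c^{p-1}\n^{y,c}(X,[0,t])\to C\,L^y_t\quad\text{as }c\to0+ .
\end{equation}
\item $K(0,1)$ is not a.s.\ constant, and there is no level $y$ and no deterministic function $\varphi$ such that $\varphi(c)\,\n^{y,c}(X,[0,t])\to L^y_t$ in probability for all $t$.
\end{enumerate}
\end{cor}

Borrowing a term from the theory of point processes \cite{GP}, we call $X$ \emph{rigid} if $X_1$ is a.s.\ equal to a measurable function of $(X_s)_{s\le0}$ and $(X_{1+s}-X_1)_{s\ge0}$.

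\begin{theorem}\label{thm:flat}
Let $X$ be $\beta$-sssi and satisfy (LT) and (M). Assume one of the following:
\begin{itemize}
\item[(a)] $X$ is ergodic and not rigid;
\item[(b)] the finite-dimensional laws of $X$ are strictly $\alpha$-stable, $0<\alpha\le2$;
\item[(c)] for some $q\in\N$, all $X_t$, $t\ge0$, belong to the sum of the Wiener chaoses of orders at most $q$ of some Gaussian family.
\end{itemize}
Then $K(y,c)=K(0,c)$ a.s.\ for all $y$ and $c$. At every level $y$, in probability and uniformly for $t$ in compact sets,
\begin{equation}\label{eq:self}
\frac{\n^{y,c}(X,[0,t])}{\TV^c(X,[0,1])}\to L^y_t\quad\text{as }c\to0+ .
\end{equation}
If (E) holds, in particular if $X$ is ergodic, then $K(y,c)=C$ a.s.\ and \eqref{eq:levy} holds.
\end{theorem}

The proofs of these four statements are in Sect.\ \ref{sec:proofs}. The last theorem, proved in Sect.\ \ref{sec:counter}, shows that the second case of Corollary \ref{cor:dich} occurs.

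\begin{theorem}\label{thm:counter}
For every $\beta\in(0,1)$ there is an ergodic $\beta$-sssi process with continuous trajectories and a jointly continuous local time, which satisfies (M) and for which $K(0,1)$ is not a.s.\ constant.
\end{theorem}

\begin{remark}
The process of Theorem \ref{thm:counter} satisfies all assumptions of \cite[Corollary 2.7]{BDL}. Hence under those assumptions neither the factor $K$ in Theorem \ref{thm:main} nor the averaging in Theorem \ref{thm:log} can be removed. We do not claim uniformity in $y$, or almost sure convergence without averaging. For fBms with $H<1/2$ the theorem of \cite{DLMP} is stronger in both respects.
\end{remark}

\section{Notation, definitions and auxiliary results}\label{sec:aux}
\textit{Notations:} Let $\Omega$ be the set of c\`adl\`ag $\omega:\R\to\R$ with $\omega_0=0$, with the $\sigma$-field generated by the coordinates. The laws of $(X_{n+t}-X_n)_{t\ge-n}$, $n\in\N$, are consistent and define a probability $\P$ on $\Omega$. We write $X$ for the coordinate process and omit it from $\n^{y,c}(I)$, $O^{y,c}(I)$ and $\TV^c(I)$. The measure $\P$ is preserved by
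\[
\theta_t\omega=\omega_{t+\cdot}-\omega_t\quad(t\in\R),\qquad\sigma_a\omega=a^{-1}\omega_{a^p\,\cdot}\quad(a>0),
\]
and $\sigma_a\theta_t=\theta_{a^{-p}t}\,\sigma_a$. The flow
\[
U_t(\omega,y)=(\theta_t\omega,\,y-\omega_t)
\]
preserves the measure $m=\P\otimes\mathrm{d}y$ on $\Omega\times\R$. A measurable function $\Phi$ on $\Omega\times\R$ is \emph{invariant} if $\Phi\circ U_t=\Phi$ everywhere and for all $t$, that is, $\Phi(\theta_t\omega,y)=\Phi(\omega,y+\omega_t)$. A property of $(\omega,y)$ is invariant if its indicator is.

In Sections \ref{sec:aux} and \ref{sec:proofs} we always assume (LT). We will often use the fact that a law on $[0,\infty]$ which is invariant under all dilations is carried by $\{0,\infty\}$.

\subsection{Local times}
\begin{lem}\label{lem:transfer}
If $\Phi$ is invariant, then the law of $\Phi(X,y)$ does not depend on $y$. In particular, an invariant property which holds a.s.\ at one level, or holds $m$-a.e., holds a.s.\ at each level.
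\end{lem}
\pf{Proof} We may assume $|\Phi|\le1$ and compare expectations. Let $z\mapsto L_T^z$ be a density of the occupation measure on $[0,T]$. Since $\theta_t$ preserves $\P$,
\[
\E\,\Phi(X,y)=\frac1T\,\E\int_0^T\Phi(X,y+X_t)\dd t=\frac1T\,\E\int_\R\Phi(X,z)L_T^{z-y}\dd z .
\]
Hence, by self-similarity,
\[
|\E\,\Phi(X,y)-\E\,\Phi(X,0)|\le\frac1T\,\E\int|L_T^{z-y}-L_T^z|\dd z=\E\int|L_1^{z-yT^{-\beta}}-L_1^z|\dd z .
\]
The last integral is at most $2$. It tends to $0$ as $T\to\infty$, because translations are continuous in $L^1(\R)$.
\epf

Call $y$ a \emph{regular level} of $\omega$ if the measures $(2\eps)^{-1}\one_{\{|\omega_t-y|\le\eps\}}\dd t$ converge vaguely on $\R$, as $\eps\to0+$, to a Radon measure $L^y(\mathrm{d}t)$. Put $L^y=0$ at the other levels, and $L^y_t=L^y([0,t])$. Then
\[
L^{y-\omega_t}(\theta_t\omega,I)=L^y(\omega,t+I),\qquad L^y(\sigma_a\omega,I)=a^{1-p}L^{ay}(\omega,a^pI).
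\]
Apply Lebesgue's differentiation theorem to the images under $X$ of the measures $f(t)\dd t$, for a countable dense family of continuous compactly supported $f$. It follows that a.s.\ almost every level is regular, and that for all Borel $h\ge0$
\begin{equation}\label{eq:occ}
\int_\R h(t,X_t)\dd t=\int_\R\int_\R h(t,y)\,L^y(\mathrm{d}t)\dd y .
\end{equation}

\begin{lem}\label{lem:lt}
For each $y$, almost surely, $y$ is regular, $L^y$ has no atoms, and $L^y$ gives infinite mass to both half-lines.
\end{lem}
\pf{Proof} All three properties are invariant, so Lemma \ref{lem:transfer} applies to them. Regularity holds $m$-a.e.

The variable $L^0(\{0\})$ is finite and its law is invariant under dilations, so it vanishes a.s. Hence a.s.\ $L^{X_t}(\{t\})=0$ for a.e.\ $t$. By \eqref{eq:occ} this means that $\int\sum_tL^y(\{t\})^2\dd y=0$. Thus $L^y$ has no atoms $m$-a.e.

For any measure $\nu$ on $\R$ the set $\{t:\nu([t,\infty))=0\}$ is $\nu$-null. By \eqref{eq:occ}, $L^{X_t}([t,\infty))>0$ for a.e.\ $t$, and so $L^0([0,\infty))>0$ a.s. The law of this variable is invariant under dilations, hence the variable is a.s.\ infinite. The other half-line is treated in the same way.
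\epf

From now on we also put $L^y=0$ when the limit measure has atoms. The function $k$ is a mixture of uniform densities on symmetric intervals. Therefore, at a regular level without atoms, $O^{y,c}(I)\to L^y(I)$ as $c\to0+$ for all compact intervals $I$. By monotonicity in $I$ and continuity of the limit,
\begin{equation}\label{eq:eta}
\eta_T(c):=\sup_{I\subset[-T,T]}|O^{0,c}(I)-L^0(I)|\to0\quad\text{a.s.}
\end{equation}
Here and below, suprema are over compact intervals. They can be restricted to a countable family, so they are measurable.

\subsection{Truncated variation and numbers of interval crossings}
Directly from the definitions, for $s<t<u$,
\begin{equation}\label{eq:add}
0\le\n^{y,c}([s,u])-\n^{y,c}([s,t])-\n^{y,c}([t,u])\le2,
\end{equation}
and $\TV^c([s,u])\le\TV^c([s,t])+\TV^c([t,u])+c$. The number of crossings does not decrease when the crossed interval is replaced by a subinterval. Also
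\begin{equation}\label{eq:scale}
\n^{y,c}(\sigma_a\omega,I)=\n^{ay,ac}(\omega,a^pI),\qquad O^{y,c}(\sigma_a\omega,I)=a^{1-p}O^{ay,ac}(\omega,a^pI).
\end{equation}
By \cite[Theorem 1]{Loch}, for every c\`adl\`ag path,
\begin{equation}\label{eq:banach}
\TV^c(I)=\int_\R\n^{y,c}(I)\dd y .
\end{equation}

We need an exactly additive version of $\n^{y,1}$. Call $v$ a \emph{downcrossing time} if $v=\inf\{t>u:\omega_t<y-1/2\}$ for some $u$ with $\omega_u\ge y+1/2$. Define upcrossing times symmetrically, and let $\tn^y$ be the sum of the counting measures of these two sets of times. Then $\tn^y(A)\circ U_t=\tn^y(t+A)$, and
\begin{equation}\label{eq:tn}
\n^{y,1}([s,t])\le\tn^y((s,t])\le\n^{y,1}([s,t])+4 .
\end{equation}
Indeed, each pair $u_i<v_i$ in the definition of $\mathrm{d}^{y,1}$ gives a downcrossing time in $(u_i,v_i]$. Conversely, let $v_1<\dots<v_n$ be downcrossing times in $(s,t]$, coming from $u_1,\dots,u_n$. Then $u_{i+1}>v_i$, and there is $v_i'\in[v_i,u_{i+1})$ with $\omega_{v'_i}<y-1/2$. The pairs $u_i<v_i'$, $1<i<n$, show that $\mathrm{d}^{y,1}([s,t])\ge n-2$.

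At a downcrossing time $v$ we have $\omega_v\le y-1/2\le\omega_{v-}$. Therefore
\begin{equation}\label{eq:supp}
\tn^y((s,t])=0\quad\text{unless}\quad\inf_{[s,t]}\omega-\tfrac12\le y\le\sup_{[s,t]}\omega+\tfrac12 .
\end{equation}

\subsection{Auxiliary results}
We use two theorems of Hopf, see \cite{Krengel}. They hold for any flow preserving a $\sigma$-finite measure.

\emph{The ratio theorem.} Let $g>0$ be $m$-integrable with $\sum_{i\ge0}g\circ U_i=\infty$ a.e., and let $f\ge0$ be finite and measurable. The ratios $\sum_if\circ U_i/\sum_ig\circ U_i$, with sums over $0\le i<n$ or over $-n\le i<0$, converge a.e.\ to the same limit $h\in[0,\infty]$. This limit is the conditional expectation of $f/g$, under $g\cdot m$, given the $U_1$-invariant sets. (The case of non-integrable $f$ follows by truncation on $\{h=\infty\}$, and by restriction to the sets $\{h\le R\}$ elsewhere.)

\emph{The maximal inequality.} Let $g>0$ and $f\ge0$ be $m$-integrable, and $\lambda>0$. If $\Gamma$ is the set on which $\int_0^rf\circ U_t\dd t>\lambda\int_0^rg\circ U_t\dd t$ for some $r>0$, then $\lambda\int_\Gamma g\dd m\le\int f\dd m$. (This follows from the discrete version for the maps $U_{2^{-n}}$ by letting $n\to\infty$.)

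A shift of time changes the numerator and the denominator in Definition \ref{def:K} by bounded amounts. Together with \eqref{eq:scale} this gives, for all $\omega$,
\begin{equation}\label{eq:Kcov}
K(\theta_t\omega;y,c)=K(\omega;y+\omega_t,c),\qquad K(\sigma_a\omega;y,c)=K(\omega;ay,ac).
\end{equation}
By Lemma \ref{lem:transfer}, the law of $K(y,c)$ does not depend on $(y,c)$. The next lemma does not assume (M).

\begin{lem}\label{lem:K}
For each $(y,c)$, almost surely, $K(y,c)>0$ and
\[
O^{y,c}(I)\to\infty,\qquad c^{p-1}\n^{y,c}(I)/O^{y,c}(I)\to K(y,c)\qquad\text{as }T\to\infty,
\]
both for $I=[0,T]$ and for $I=[-T,0]$. Moreover $\E V\le\E K(0,1)$, and under (M) we have $\E K(0,1)=C<\infty$.
\end{lem}
\pf{Proof} By scaling we may take $c=1$. By \eqref{eq:scale}, $O^{0,1}([0,\infty))$ has the law of $a^{1-p}O^{0,a}([0,\infty))$. The latter tends to infinity as $a\to0+$, by \eqref{eq:eta} and Lemma \ref{lem:lt}. So $O^{0,1}([0,\infty))=\infty$ a.s. The same holds on the negative half-line, and at all levels, since $k(\cdot-y)/k$ is bounded below.

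Put $g_0(\omega,y)=k(y)$ and apply the ratio theorem to
\[
g=\int_0^1g_0\circ U_t\dd t=O^{y,1}([0,1]),\qquad f=\tn^y((0,1]).
\]
By \eqref{eq:tn}, both ratios in the lemma converge $m$-a.e.\ to the same limit along integers $T$. They converge along all $T$ by monotonicity, since $g$ is bounded. So the limit is $K(y,1)$.

On the invariant set $\{K(y,1)=0\}$ we have $f\circ U_i=0$ a.e.\ for all $i$, so the interval is never crossed. But by Lemma \ref{lem:lt} the path a.s.\ comes arbitrarily close to both $y-1$ and $y+1$. Hence this set is null. All the properties obtained are invariant, so they hold a.s.\ at each level.

Since $K(\cdot,1)$ is invariant,
\[
\int f\dd m=\int K(y,1)\,g\dd m=\int K(y,1)\,g_0\dd m=\E K(0,1).
\]
By \eqref{eq:banach}--\eqref{eq:supp}, for $T\in\N$,
\[
\E\,\TV^1([0,T])\le T\int f\dd m\le\E\,\TV^1([0,T])+4\,\E\Big(\sup_{[0,T]}X-\inf_{[0,T]}X+1\Big).
\]
The oscillation on $[0,1]$ is at most $V+1$, so the last expectation is at most $T^\beta(\E V+1)+1$. Both remaining claims follow.
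\epf

\section{Crossing rates and local times of self-similar processes with stationary increments}\label{sec:proofs}
In this section we assume (LT) and (M). Put
\[
\Delta_T(y,c)=\sup_{I\subset[-T,T]}\left|c^{p-1}\n^{y,c}(I)-K(y,c)L^y(I)\right|.
\]
We have $\Delta_T(y,c)\circ U_t\le\Delta_{T+|t|}(y,c)$. So a statement that, \emph{for all $T$}, $\Delta_T(y,\cdot)$ tends to zero in a given sense is an invariant property. We will prove such statements at level $0$, where scaling is available, and move them to other levels by Lemma \ref{lem:transfer}.

\pf{Proof of Theorem \ref{thm:main}} The claims about the law of $K$ were proved above. Let
\[
D(r)=\sup_{r'\ge r}\ \sup_{I\subset[-r',r']}\frac{|\n^{0,1}(I)-K(0,1)\,O^{0,1}(I)|}{O^{0,1}([-r',r'])}.
\]
Fix $\delta>0$. By Lemma \ref{lem:K} there is a finite random $N$ such that, for all $I$ with an endpoint at $0$, the numerator is at most $\delta\,O^{0,1}(I)+N$. By \eqref{eq:add}, for all $I\subset[-r',r']$ it is at most $2\delta\,O^{0,1}([-r',r'])+2N+2$. Hence $D(r)\downarrow0$ a.s.\ as $r\to\infty$.

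By \eqref{eq:scale} and \eqref{eq:Kcov},
\begin{equation}\label{eq:key}
\Delta_T(0,c)\le O^{0,c}([-T,T])\cdot D(Tc^{-p})\circ\sigma_c+\eta_T(c)\cdot K(0,1)\circ\sigma_c .
\end{equation}
Since $\sigma_c$ preserves $\P$, \eqref{eq:eta} shows that $\Delta_T(0,c)\to0$ in probability. Thus every sequence tending to $0$ has a subsequence $(c_n)$ such that, a.s., $\Delta_T(0,c_n)\to0$ for all $T$. By Lemma \ref{lem:transfer} the same holds at any fixed level $y$, along the same subsequence. This proves \eqref{eq:main}.

Now fix $t>0$ and write $F_c(y)=c^{p-1}\n^{y,c}([0,t])$ and $G_c(y)=K(y,c)L^y_t$. By \eqref{eq:occ} and \eqref{eq:Kcov}, for Borel $h\ge0$,
\begin{equation}\label{eq:palm}
\int h(K(y,c))L^y_t\dd y=\int_0^th(K(0,c))\circ\theta_s\dd s .
\end{equation}
So $\int G_c\dd m=Ct$. By \eqref{eq:banach} and scaling, $\int F_c\dd m=c^p\,\E\,\TV^1([0,tc^{-p}])\to Ct$. Hence for \eqref{eq:L1} it is enough to show that $\int(G_c-F_c)_+\dd m\to0$. By \eqref{eq:palm} this integral is at most
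\[
\int|G_c-F_c|\wedge(RL^y_t)\dd m+t\,\E\left[K(0,1)\one_{\{K(0,1)>R\}}\right].
\]
The first term tends to $0$ by \eqref{eq:main} and dominated convergence. The second is small for large $R$.
\epf

We record a consequence. Let $K_c=\int K(y,c)L_1^y\dd y$. By \eqref{eq:L1} and \eqref{eq:banach},
\begin{equation}\label{eq:Kc}
\E\left|K_c-c^{p-1}\TV^c([0,1])\right|\to0,\qquad\text{and under (E),}\quad\E|K_c-C|\to0 .
\end{equation}
For the second part, note that the means in (E) converge to $C$, so the convergence in (E) holds in $L^1$.

\pf{Proof of Theorem \ref{thm:log}} Let $\mathcal J$ be the invariant $\sigma$-field of the flow $u\mapsto\sigma_{e^{-u}}$. By Birkhoff's theorem, $\av{Y\circ\sigma_c}\to\E[Y|\mathcal J]$ a.s.\ and in $L^1$ for integrable $Y$.

\emph{Step 1: averages of $K$.} Put $\bar C(y)=\limsup_{\eps\to0+}\av{K(y,c)}$. Consider the following invariant property:
\begin{equation}\label{eq:birk}
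\lim_{\eps\to0+}\av{K(y,c)}=\lim_{R\to\infty}\lim_{\eps\to0+}\av{R\wedge K(y,c)}=\bar C(y)\in(0,\infty),
\end{equation}
with the inner limit existing for all $R$. Since $K(0,c)=K(0,1)\circ\sigma_c$, it holds a.s.\ at level $0$, with $\bar C:=\bar C(0)=\E[K(0,1)|\mathcal J]$. (It suffices to apply Birkhoff's theorem for rational $R$.) So it holds a.s.\ at each level.

Next we show that $\bar C(y)=\bar C$ a.s., by an argument of Mautner type. Let $h(y)=\arctan\bar C(y)$ and $\delta(y)=\E|h(y)-h(0)|$. By \eqref{eq:Kcov}, $\bar C(y)\circ\sigma_a=\bar C(ay)$ a.s., so $\delta(ay)=\delta(y)$ for all $a>0$. On the other hand,
\[
\delta(y)=\E\int_0^1|h(X_t+y)-h(X_t)|\dd t=\E\int|h(z+y)-h(z)|L_1^z\dd z\to0
\]
as $y\to0$, since $h$ is bounded and measurable. Thus $\delta\equiv0$.

By \eqref{eq:palm}, $\av{K_c}$ converges in $L^1$ to $\int_0^1\bar C\circ\theta_s\dd s=\int\bar C(y)L^y_1\dd y=\bar C$. Under (E), \eqref{eq:Kc} therefore gives $\bar C=C$.

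\emph{Step 2: the error term.} Fix $T$. Put $Y_r=D(r)+K(0,1)/r$, which decreases to $0$ a.s., and $\Lambda=1+\sup_{c\le1}O^{0,c}([-T,T])<\infty$. By \eqref{eq:key} and \eqref{eq:eta}, a.s., for each $r\in\N$ and all sufficiently small $c$,
\begin{equation}\label{eq:Yr}
\Delta_T(0,c)\le\Lambda\cdot Y_r\circ\sigma_c .
\end{equation}
Hence $\limsup_{\eps\to0+}\av{1\wedge\Delta_T(0,c)}\le\Lambda\,\E[1\wedge Y_r|\mathcal J]$, and the right side tends to $0$ as $r\to\infty$. By Lemma \ref{lem:transfer}, for each $y$, a.s.\ $\av{1\wedge\Delta_T(y,c)}\to0$ for all $T$. So in \eqref{eq:trunc} we may replace $c^{p-1}\n^{y,c}([0,t])$ by $K(y,c)L^y_t$, and \eqref{eq:trunc} follows from \eqref{eq:birk}.

If $D(1)$ is integrable, \eqref{eq:Yr} gives in the same way $\av{\Delta_T(y,c)}\to0$ a.s. Together with \eqref{eq:birk} this proves \eqref{eq:log}.

\emph{Step 3: $\E\,V\log^+V<\infty$ implies $\E D(1)<\infty$.} Let $W=\TV^{1/2}([-1,1])$. By scaling and subadditivity, $W$ is bounded by a constant plus a finite sum of variables distributed as $V$. So $\E\,W\log^+W<\infty$.

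For $|z-y|\le1/4$ we have $\n^{y,1}\le\n^{z,1/2}$. Integrating in $z$ gives $\n^{y,1}([-1,1])\le2W$. Let $f_0=\tn^y((-1,1])$ and, as before, $g_0=k(y)$. By \eqref{eq:banach}--\eqref{eq:supp},
\[
f_0\le2W+4,\qquad f_0=0\ \text{ for }|y|>W+1,\qquad\int f_0\dd y\le9W+8 .
\]
Thus $\int f_0\log^+(f_0/g_0)\dd m<\infty$. Let
\[
M=\sup_{r\ne0}\ \frac{\int_0^rf_0\circ U_t\dd t}{\int_0^rg_0\circ U_t\dd t}.
\]
The maximal inequality for $f_0\one_{\{f_0>\lambda g_0\}}$, in both directions of time, gives
\[
\int_{\{M>2\lambda\}}g_0\dd m\le\frac2\lambda\int_{\{f_0>\lambda g_0\}}f_0\dd m .
\]
Integrating over $\lambda\ge1$ we get $\int Mg_0\dd m<\infty$. So $\E M(X,y)<\infty$ for some $y\in[-1/2,1/2]$. For this $y$ and all $r\ge1$,
\[
\n^{0,2}([-r,r])\le\tn^y((-r,r])\le\int_{-r}^rf_0\circ U_t\dd t\le M(X,y)\,O^{y,1}([-r,r]),
\]
and $O^{y,1}\le\mathrm{const}\cdot O^{0,2}$. By \eqref{eq:scale} with $a=2$, the variable
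\[
\sup_{r\ge1}\ \n^{0,1}([-r,r])/O^{0,1}([-r,r])
\]
is integrable. Its sum with $K(0,1)$ dominates $D(1)$.
\epf

\pf{Proof of Corollary \ref{cor:dich}} If $K(0,1)$ is a.s.\ constant, then each $K(y,c)$ equals $C$ a.s., and \eqref{eq:main} is \eqref{eq:levy}. Conversely, suppose that $\varphi(c)\n^{y,c}([0,t])\to L_t^y$ in probability for some $y$ and all $t$. Since $K(y,c)$ has a fixed law on $(0,\infty)$, \eqref{eq:main} gives $\varphi(c)c^{1-p}K(y,c)\to1$ in probability on $\{L^y_t>0\}$. By Lemma \ref{lem:lt} these events increase to an event of probability one. Hence $\varphi(c)c^{1-p}K(0,1)\to1$ in probability, which forces $K(0,1)$ to be constant.
\epf

For cases (b) and (c) of Theorem \ref{thm:flat} we need one more notion. Let $\mathbb T$ be $[0,\infty)$ or $\R$.

\begin{dfn}
The process $(X_t)_{t\in\mathbb T}$ is \emph{deformable} if, on some probability space, it can be realized together with c\`adl\`ag processes $X^\eps$, $0<\eps<1$, each having the law of $X$, so that the following holds as $\eps\to0+$.
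\begin{itemize}
\item[(D1)] $|t-s|^{-\beta}\big((X^\eps_t-X^\eps_s)-(X_t-X_s)\big)\to0$ in probability, uniformly over $s\neq t$ in $\mathbb T$.
\item[(D2)] Let $s,t\in[0,1]$ be random times which are functions of $X$ and of an additional random variable independent of everything else. If $s\ne t$ and $X_s=X_t$ a.s., then there are random $J\in\N$ and $Z\in\R\setminus\{0\}$ such that $\eps^{-J}(X^\eps_t-X^\eps_s)\to Z$ a.s.
\end{itemize}
\end{dfn}

A deformation moves two visits to the same level slightly apart, while hardly changing the shape of the path near either of them. We show that an invariant function cannot then distinguish nearby levels. For Gaussian processes, closely related ergodicity results are known \cite{DL,MV}.

\begin{lem}\label{lem:deform}
Let $(X_t)_{t\in\mathbb T}$ be deformable. Let $\Phi$ be a bounded invariant function which depends on $\omega$ only through its restriction to $\mathbb T$. Then a.s.\ the function $\Phi(X,\cdot)$ is constant almost everywhere.
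\end{lem}
\pf{Proof} Convolution in $y$ preserves invariance. So we may assume that $\Phi(\omega,\cdot)$ is Lipschitz, uniformly in $\omega$. For $t\in[0,1]$ put
\[
\psi_{t,c}(z)=\Phi(\sigma_c\theta_tX,z)=\Phi(\sigma_cX,z+X_t/c),
\]
and define $\psi^\eps_{t,c}$ in the same way from $X^\eps$. Then
\begin{equation}\label{eq:match}
\psi_{t,c}=\psi_{s,c}\ \text{ if }X_s=X_t,\qquad\psi^\eps_{t,c}(0)=\psi^\eps_{s,c}\big((X^\eps_t-X^\eps_s)/c\big).
\end{equation}

First we claim that for each $R>0$
\begin{equation}\label{eq:lusin}
\sup_{t\in[0,1],\,c>0}\E\sup_{|z|\le R}|\psi^\eps_{t,c}(z)-\psi_{t,c}(z)|\to0\quad\text{as }\eps\to0+ .
\end{equation}
By the Lipschitz property it is enough to treat one $z$. Approximate $\Phi(\cdot,z)$ in $L^1(\P)$ by a bounded Lipschitz function of finitely many coordinates in $\mathbb T$. On $\mathbb T$, both $\sigma_c\theta_tX$ and $\sigma_c\theta_tX^\eps$ have the law of $X$, so the error of the approximation does not depend on $t$, $c$ or $\eps$. By (D1), the difference of these two paths at a fixed coordinate tends to $0$ in probability, uniformly in $t$ and $c$. This gives \eqref{eq:lusin}.

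Now, given $X$ and using additional randomness, choose a level $Y$ with density $y\mapsto L_1^y$. Then choose $s$ and $t$ independently from the normalized restriction of $L^Y$ to $[0,1]$. By \eqref{eq:occ}, $X_s=X_t=Y$ a.s., and each of $s$, $t$, taken separately, is uniform on $[0,1]$ and independent of all the processes. So the convergence \eqref{eq:lusin} holds at each of these two random times. Also $s\ne t$ a.s., since $L^Y$ has no atoms. Let $J$ and $Z$ be given by (D2).

Fix $j\in\N$ and $a>0$, put $\eps=(ac)^{1/j}$, and let $c\to0+$. On $\{J=j\}$ we have $(X^\eps_t-X^\eps_s)/c\to aZ$. Write $\approx$ when the difference of the two sides tends to $0$ in probability on this event. By \eqref{eq:match} and \eqref{eq:lusin},
\[
\psi_{s,c}(0)=\psi_{t,c}(0)\approx\psi^\eps_{t,c}(0)\approx\psi^\eps_{s,c}(aZ)\approx\psi_{s,c}(aZ).
\]
As $j$ is arbitrary, $\psi_{s,c}(aZ)-\psi_{s,c}(0)\to0$ in probability. Exchanging $s$ and $t$ gives the same for $a<0$. This expression is Lipschitz in $a$, with a random constant which does not depend on $c$. So for any fixed $z$ we may substitute $a=z/Z$, and we get $\psi_{s,c}(z)-\psi_{s,c}(0)\to0$ in probability. But for every $c$ this difference has the law of $\Phi(X,z)-\Phi(X,0)$. Hence $\Phi(X,z)=\Phi(X,0)$ a.s.
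\epf

\begin{lem}\label{lem:bc}
If $(X_t)_{t\in\mathbb T}$ is strictly stable, or lives in the Wiener chaoses of orders at most $q$, then it is deformable.
\end{lem}
\pf{Proof} By (LT) the zero set of $X$ is Lebesgue-null, so by scaling $\P(X_1=0)=0$. Hence, if $X'$ is a copy of $X$ and $s\neq t$ are random times independent of $X'$, then $X'_t\ne X'_s$ a.s.

In the stable case take an independent copy $X'$ and put
\[
X^\eps=(1-\eps^\alpha)^{1/\alpha}X+\eps X' .
\]
It has the law of $X$. For $s<t$ the variable in (D1) has the law of $X^\eps_1-X_1$, so (D1) holds. Condition (D2) holds with $J=1$ and $Z=X'_t-X'_s$.

In the second case we may write $X=F(\xi)$, where $\xi$ is a sequence of independent standard Gaussian variables and $F$ is measurable. Let $\xi'$ be an independent copy of $\xi$, and put $X^\eps=F(\xi\cos\eps+\xi'\sin\eps)$ for $\eps\in\R$. By Mehler's formula, for $0<\eps<1$ the second moment of the variable in (D1) is at most $2(1-\cos^q\eps)\,\E X_1^2$. This gives (D1).

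Each $X_t$ is an $L^2$ limit of polynomials in $\xi$ of degree at most $q$. For such polynomials the dependence on $\eps$ is a trigonometric polynomial of degree at most $q$. Interpolation at fixed nodes $\eps_0,\dots,\eps_{2q}$ therefore gives, for each $\eps$, almost surely,
\[
X^\eps_t=\sum_{i=0}^{2q}\lambda_i(\eps)X_t^{\eps_i}\quad\text{for all }t,
\]
with deterministic trigonometric polynomials $\lambda_i$. We take the right side as our version of $X^\eps$. For $s,t$ as in (D2), $\eps\mapsto X^\eps_t-X^\eps_s$ is then a trigonometric polynomial which vanishes at $0$. It does not vanish at $\pi/2$, because $X^{\pi/2}=F(\xi')$ is independent of $(s,t)$. So its zero at $0$ has finite order, which is (D2).
\epf

\pf{Proof of Theorem \ref{thm:flat}} We first show that
\begin{equation}\label{eq:flat}
\text{for each $c>0$, a.s., the function $K(\cdot,c)$ is constant almost everywhere.}
\end{equation}
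In cases (b) and (c) this follows from Lemmas \ref{lem:deform} and \ref{lem:bc}, with $\mathbb T=[0,\infty)$ and $\Phi=\arctan K(\cdot,c)$.

In case (a), let $\Psi(\omega)$ be the class of the function $(y,c)\mapsto\arctan K(\omega;y,c)$ in $L^1_{\rm loc}(\R\times(0,\infty))$. Let $\Pi(\omega)$ be the closed subgroup of $\R$ formed by the periods of $\Psi(\omega)$ in the variable $y$. Put $\rho=\inf(\Pi\cap(0,\infty))\in[0,\infty]$. By \eqref{eq:Kcov}, $\rho\circ\sigma_a=\rho/a$ and $\rho\circ\theta_t=\rho$. By scaling and ergodicity, either $\rho=0$ a.s.\ or $\rho=\infty$ a.s.

Suppose that $\rho=\infty$, that is, $\Pi=\{0\}$. By Lemma \ref{lem:K} with $I=[-T,0]$ and Fubini's theorem, $\Psi(X)$ is a.s.\ a function of $(X_s)_{s\le0}$. By definition, $\Psi(\theta_1X)$ is a function of $(X_{1+s}-X_1)_{s\ge0}$. By \eqref{eq:Kcov}, the second is the translate of the first by $X_1$. Let $X'$ be a conditionally independent copy of $X$ given these two processes. Then $X_1-X_1'\in\Pi(X)$, so $X_1=X_1'$ a.s. This means that $X$ is rigid, contrary to (a). Hence $\Pi=\R$ a.s. This gives the assertion of \eqref{eq:flat} for a.e.\ $c$, and by scaling for every $c$.

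By \eqref{eq:flat}, the invariant property ``$K(z,c)=K(y,c)$ for a.e.\ $z$'' holds $m$-a.e., hence a.s.\ at each level $y$. Thus $K(y,c)=K_c=K(0,c)$ a.s. In particular $K_c$ has a fixed law on $(0,\infty)$, and \eqref{eq:self} follows from \eqref{eq:main} and \eqref{eq:Kc}. Under (E), the number $\E|K_c-C|$ does not depend on $c$ and tends to $0$. So $K_c=C$ a.s.
\epf

\section{Examples and related results}\label{sec:ex}
The standing assumptions can often be checked from the law of $X_1$ alone, by two standard arguments.

\begin{lem}\label{lem:check}
Let $X$ be $\beta$-sssi. If the characteristic function of $X_1$ is integrable, then (LT) holds. If $\E|X_1|^r<\infty$ for some $r>p$, then $V$ has a finite moment of some order greater than $1$.
\end{lem}
\pf{Proof} The first claim follows from Plancherel's theorem, since
\[
\E\int_\R\Big|\int_0^1e^{i\lambda X_t}\dd t\Big|^2\dd\lambda\le\int_0^1\!\!\int_0^1|t-s|^{-\beta}\dd s\dd t\int_\R|\E e^{i\lambda X_1}|\dd\lambda<\infty .
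\]
For the second, note that $X$ is continuous by Kolmogorov's criterion, and take $\delta\in(1/r,\beta)$. The variable
\[
Q=\int_0^1\!\!\int_0^1\frac{|X_t-X_s|^r}{|t-s|^{1+\delta r}}\dd s\dd t
\]
is integrable. By \cite{FV}, $\sum_i|X_{t_i}-X_{t_{i-1}}|^{1/\delta}\le\mathrm{const}\cdot Q^{1/(\delta r)}$ for all partitions of $[0,1]$. As $(|x|-1)_+\le|x|^{1/\delta}$, we get $\E V^{\delta r}<\infty$.
\epf

\subsection{Fractional Brownian motions, Rosenblatt and Hermite processes}
\begin{fact}\label{fact:fbm}
Let $X$ be a fBm with any Hurst index in $(0,1)$, or a Hermite process of any order, for instance a Rosenblatt process. Then $K(y,c)=\bar C=C$ a.s., and \eqref{eq:log} and \eqref{eq:levy} hold at every level.
\end{fact}
\pf{Proof} These processes live in a single Wiener chaos and have all moments. They are ergodic, since their increments are functionals of a white noise which commute with shifts. The characteristic function of $X_1$ is integrable, because $X_1$ has a density in the Schwartz class; for Hermite processes this is proved in \cite{Mold}. (For the local time of Rosenblatt processes see also \cite{KNSV}.) Apply Lemma \ref{lem:check} and Theorems \ref{thm:log} and \ref{thm:flat}.
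\epf

\subsection{Stable processes with dependent increments}
\begin{fact}
Every nonzero symmetric $\alpha$-stable $\beta$-sssi process with $1/\alpha<\beta<1$ satisfies \eqref{eq:log} and \eqref{eq:self} at every level. If it is ergodic, as linear fractional stable motions are, then it satisfies \eqref{eq:levy}.
\end{fact}
\pf{Proof} Use Lemma \ref{lem:check} with $r\in(p,\alpha)$, and Theorems \ref{thm:log} and \ref{thm:flat}.
\epf

\subsection{A process for which L\'evy's theorem fails}\label{sec:counter}
\pf{Proof of Theorem \ref{thm:counter}} Fix $H\in(\beta,1)$ and put $\gamma=(p-1)/(1/H-1)>1$. We will distort a fBm with index $H$ by a random scale function $S$, and then change time.

\emph{Step 1: the scale function.} Let $(z_i,r_i)$ be the points of a Poisson process on $\R\times(0,\infty)$ with intensity $r^{-2}\dd z\dd r$. Let $\nu_{z,r}$ be the image of the uniform probability measure on the ternary Cantor set under $x\mapsto z+rx$. Put
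\[
\Sigma=\sum_ir_i^\gamma\,\nu_{z_i,r_i}.
\]
The measure $\Sigma$ is a.s.\ locally finite. Indeed, the points with $r_i\le1$ contribute the mean mass $\int_0^1r^{\gamma-2}\dd r<\infty$ per unit length. For $r>1$, the set of $z$ for which the support of $\nu_{z,r}$ meets a given bounded interval has measure $O(r^d)$, where $d=\log2/\log3<1$. Since $\int_1^\infty r^{d-2}\dd r<\infty$, only finitely many points with $r_i>1$ contribute to that interval.

The measure $\Sigma$ has no atoms. Let $S$ be its distribution function with $S(0)=0$. The intensity is invariant under the maps $(z,r)\mapsto(az+b,ar)$, and the Poisson process is mixing under translations. So $S$ has stationary ergodic increments, and $a^{-\gamma}S(a\,\cdot)$ has the law of $S$. Counting the points in $[0,1/2]\times[r,2r]$ gives
\[
\P(S(1)<r^\gamma)\le e^{-1/(4r)},\qquad0<r\le1/4,
\]
and shows that $S(1)$ is unbounded. Thus $S(1)$ is positive, is not constant, and has all negative moments. By stationarity and scaling, $S$ is a.s.\ an increasing homeomorphism of $\R$.

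\emph{Step 2: the process.} Let $B$ be a fBm on $\R$ with index $H$, independent of $S$. It has a jointly continuous local time $\ell^x_u$ \cite{Berman}, which we take with a negative sign for $u<0$. For each $x$ the measure $\ell^x(\mathrm{d}u)$ is carried by $\{u:B_u=x\}$. Put
\[
A_u=\int_\R\ell_u^{S(y)}\dd y .
\]
On any nondegenerate compact time interval the local time is a nonzero, continuous, compactly supported function of $x$. So $A$ is continuous and strictly increasing. Replacing $(B,S)$ by the pair $(a^{-\gamma}B_{a^{\gamma/H}\cdot},\,a^{-\gamma}S(a\,\cdot))$, which has the same law, replaces $A$ by $a^{-p}A_{a^{\gamma/H}\cdot}$. In particular $A_u\to\pm\infty$ a.s.\ as $u\to\pm\infty$. Let $\tau$ be the inverse of $A$, and define
\[
X_t=S^{-1}(B_{\tau_t}),\qquad t\in\R .
\]
The same replacement turns $X$ into $\sigma_aX$. So $X$ is continuous and self-similar with index $\beta$. For Borel $h\ge0$,
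\[
\int_0^th(X_s)\dd s=\int_0^{\tau_t}h(S^{-1}(B_u))\dd A_u=\int_\R h(y)\,\ell_{\tau_t}^{S(y)}\dd y .
\]
Thus $X$ has the jointly continuous local time $L^y_t=\ell^{S(y)}_{\tau_t}$.

Call a deterministic pair $(b,s)\in\Omega^2$ \emph{good} if $b$ is continuous with a jointly continuous local time, $s$ is an increasing homeomorphism of $\R$, and the corresponding function $A$ is onto. Write $\mathcal X(b,s)$ for the resulting path, and put
\[
\Theta_u(b,s)=(\theta_ub,\ \theta_{s^{-1}(b_u)}s).
\]
The maps $\Theta_u$ form a flow on the good pairs. Directly from the definitions,
\begin{equation}\label{eq:cocycle}
A_v\circ\Theta_u=A_{u+v}-A_u,\qquad\mathcal X\circ\Theta_u=\theta_{A_u}\mathcal X .
\end{equation}

\emph{Step 3: stationary increments.} We verify an identity of the type which characterizes Palm measures \cite{Mecke}. Since $B_u=-(\theta_uB)_{-u}$, for measurable $G,h\ge0$ we have
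\[
\E\int G(\theta_uB,-u)h(B_u)\dd u=\E\int G(B,u)h(-B_u)\dd u .
\]
By the occupation formula \eqref{eq:occ} for $B$, for a.e.\ $x$ and all $G$,
\[
\E\int G(\theta_uB,-u)\,\ell^x(\mathrm{d}u)=\E\int G(B,u)\,\ell^{-x}(\mathrm{d}u).
\]
By self-similarity of $B$ this holds for all $x\ne0$. We use it conditionally on $S$, with $x=S(y)$. Then we use $-S(y)=(\theta_yS)(-y)$ and the fact that $\theta_yS$ has the law of $S$. For measurable $F\ge0$ we obtain
\begin{align*}
\E\int F(\Theta_u(B,S),-u)\dd A_u&=\int\E\int F(\theta_uB,\theta_yS,-u)\,\ell^{S(y)}(\mathrm{d}u)\dd y\\
&=\int\E\int F(B,\theta_yS,u)\,\ell^{-S(y)}(\mathrm{d}u)\dd y\\
&=\int\E\int F(B,S,u)\,\ell^{S(-y)}(\mathrm{d}u)\dd y\\
&=\E\int F(B,S,u)\dd A_u .
\end{align*}
Take $F(b,s,v)=f(\mathcal X(b,s))\,h(-A_v(b,s))$. Here $h\ge0$ is integrable, and $f\ge0$ is a bounded continuous function of finitely many coordinates. By \eqref{eq:cocycle} and the substitution $t=A_u$,
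\[
\int h(t)\,\E f(\theta_tX)\dd t=\E f(X)\int h(t)\dd t .
\]
By continuity, $\E f(\theta_tX)=\E f(X)$ for all $t$. So $X$ is $\beta$-sssi.

\emph{Step 4: ergodicity.} Let $\Gamma\subset\Omega$ be measurable and invariant under all $\theta_t$. For a fixed increasing homeomorphism $s$ with $s(0)=0$ define
\[
\Phi_s(b,x)=\one_\Gamma\big(\mathcal X(b,\theta_{s^{-1}(-x)}s)\big),
\]
with the value $0$ if the pair is not good. We have
\[
\Theta_u(b,\theta_{s^{-1}(-x)}s)=(\theta_ub,\theta_{s^{-1}(b_u-x)}s),
\]
so $\Phi_s$ is invariant by \eqref{eq:cocycle}. Apply Lemmas \ref{lem:deform} and \ref{lem:bc} to $B$, with $\mathbb T=\R$. They show that a.s.\ $\Phi_s(B,\cdot)$ is constant almost everywhere. This constant is unchanged by the shifts of $B$, so it is a.s.\ equal to a deterministic number $e(s)\in\{0,1\}$. By Lemma \ref{lem:transfer}, $\E\,\Phi_s(B,x)=e(s)$ for every $x$. Since $\Phi_{\theta_ys}(b,0)=\Phi_s(b,-s(y))$, we get $e(\theta_ys)=e(s)$ for all $y$. The increments of $S$ are ergodic, so $\P(X\in\Gamma)=\E\,e(S)\in\{0,1\}$.

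\emph{Step 5: the crossing rate.} Let $z$ be the centre and $w$ the length of the interval $[S(-1/2),S(1/2)]$. Then $\n^{0,1}(X,[0,A_u])=\n^{z,w}(B,[0,u])$, and hence
\[
\frac{\n^{0,1}(X,[0,A_u])}{O^{0,1}(X,[0,A_u])}=\frac{\n^{z,w}(B,[0,u])}{O^{z,w}(B,[0,u])}\cdot\frac{\int k(y)\,\ell_u^{z+wy}\dd y}{\int k(y)\,\ell_u^{S(y)}\dd y}.
\]
Condition on $S$ and let $u\to\infty$. By Lemma \ref{lem:K} and Fact \ref{fact:fbm}, the first factor on the right tends a.s.\ to $C_Hw^{1-1/H}$, where $C_H>0$ is the constant $C$ of the process $B$. The second factor has the law of
\[
\int k(y)\,\ell_1^{u^{-H}(z+wy)}\dd y\Big/\int k(y)\,\ell_1^{u^{-H}S(y)}\dd y .
\]
This tends to $1$, because $x\mapsto\ell_1^x$ is bounded and continuous, and $\ell^0_1>0$ a.s.\ by Lemma \ref{lem:lt} and scaling. The left side tends a.s.\ to $K(0,1)$ by Lemma \ref{lem:K}, which does not require (M). Therefore
\[
K(0,1)=C_H\,\big(S(1/2)-S(-1/2)\big)^{1-1/H}\quad\text{a.s.}
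\]
By Step 1 this variable is integrable and not constant. Finally, Lemma \ref{lem:K} gives $\E V\le\E K(0,1)<\infty$, which is (M).
\epf

\end{document}
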